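\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\numberwithin{proposition}{section}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{problem}[proposition]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\st}{st}

\title[Exterior powers and random linear extensions]
{Exterior powers, random linear extensions,\\ and the number of steps
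of a random Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Panova and \'Sniady identified a random irreducible component of
$\Lambda^p(\C^m\otimes\C^n)$ with one level set of a random rectangular
Young tableau. We extend their theorem from rectangles to all
$d$-complete posets, and from one level set to the whole tableau, which
we obtain as the path of a quantum random walk. For rectangles we also
prove a central limit theorem for the number of steps of the random
Young diagram. When $m=n$ and $p$ is near $n^2/2$, this number is
asymptotically Gaussian with mean $(\frac12+\frac2{\pi^2})n$ and variance
$(\frac16-\frac3{4\pi^2})n$. These results solve a problem of Panova and
\'Sniady and answer the part of a question of Landsberg which they left open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Skew Howe duality is the decomposition
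\begin{equation}\label{eq:howe}
 \Lambda^p(\C^m\otimes\C^n)=\bigoplus_{\lambda\subseteq n^m,\ |\lambda|=p}
 V_\lambda,\qquad V_\lambda=S^\lambda\C^m\otimes S^{\lambda'}\C^n,
\end{equation}
into irreducible $\GL_m\times\GL_n$-modules. Landsberg \cite{Lan} asked
which diagrams carry most of the dimension. Panova and \'Sniady \cite{PS}
proved that
\begin{equation}\label{eq:PS}
 \frac{\dim V_\lambda}{\binom{mn}{p}}
 =\frac{f^\lambda f^{n^m/\lambda}}{f^{n^m}},
\end{equation}
where $f$ counts standard tableaux. Thus a component chosen with
probability proportional to its dimension is distributed like the set of
the first $p$ boxes of a uniformly random rectangular tableau.
We address two questions left open in \cite{PS}, which we paraphrase.

\begin{quotation}
\emph{Is \eqref{eq:PS} the one-time marginal of a more general theorem,
in which a natural quantum random walk produces the entire random tableau?}

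\smallskip
\emph{(Landsberg.) Let $m=n$ and let $p$ be close to $n^2/2$. How fast can
$f(n)$ grow if the diagrams with fewer than $f(n)$ steps are to carry a
vanishing fraction of the dimension of \eqref{eq:howe}?}
\end{quotation}

\subsection{Earlier work}
Through \eqref{eq:PS}, the limit shape of $\lambda$ and its global
fluctuations follow from \cite{Bia98,PR,Sni}. If $p$ is made binomially
distributed, one gets the Krawtchouk ensemble \cite{Joh}, whose bulk limit
is the discrete sine process \cite{BO}. Nazarov, Postnova and Scrimshaw
\cite{NPS} found the limit shapes for the other classical dual pairs, and
Betea, Nazarov, Nikitin and Scrimshaw \cite{BNNS} found bulk and edge
limits for general specializations of the dual Cauchy identity. These two
papers concern the whole exterior algebra, so $p$ is random. For random
standard tableaux, local limits are obtained in \cite{BBFM} and multilevel
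global fluctuations in \cite{Rap}.

The number of steps is a sum of about $m+n$ local terms, and neither local
nor global limit theorems determine its fluctuations. For the Plancherel
measure this statistic is studied in \cite{Buf,HX}. For Landsberg's
question, \cite{PS} points to work of Mkrtchyan which we have not been able
to consult.

\subsection{The setting}\label{sec:setting}
Let $\g$ be a Kac--Moody algebra with a symmetric generalized Cartan
matrix; our reference is \cite{Kac}. Let $\Delta^+$ be its set of positive
roots, $W$ its Weyl group, and $(\cdot,\cdot)$ the invariant form with
$(\alpha_i,\alpha_i)=2$ for the simple roots. Mark some of the simple
roots. The \emph{degree} of a root is the sum of its coefficients at the
marked simple roots. This grades $\g$. Let $\kk$ be the part of degree $0$
and $E$ the part of degree $1$, so that $E$ is a $\kk$-module.

\begin{definition}
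A \emph{diagram} is an inversion set
$\nu=\{\beta\in\Delta^+:w^{-1}\beta<0\}$, where $w\in W$, all of whose
elements have degree $1$. These elements are its \emph{boxes}. We write
$f^{\nu/\lambda}$ for the number of chains of diagrams which lead from
$\lambda$ to $\nu$ by adding one box at a time. The
$f^\nu:=f^{\nu/\emptyset}$ chains which start at $\emptyset$ are the
\emph{standard tableaux} of shape $\nu$.
\end{definition}

Diagrams are the inversion sets of Peterson's dominant minuscule elements.
By \cite{Pro,Ste}, the standard tableaux of a given shape are the linear
extensions of a $d$-complete poset, and every finite $d$-complete poset
arises in this way, up to the convention for the direction of the order.
Examples are Young diagrams, shifted Young diagrams, rooted forests and
minuscule posets. Our proofs do not use this dictionary.

Let $x\mapsto x^*$ be the antilinear anti-involution of $\g$ which
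exchanges the Chevalley generators $e_i,f_i$ and fixes the real Cartan
subalgebra. The Hermitian form $\langle x,y\rangle=(x,y^*)$ is positive
definite on the root spaces \cite[Theorem~11.7]{Kac}, and
$\operatorname{ad}x^*$ is adjoint to $\operatorname{ad}x$. Hence
$E^{\otimes p}$ is an orthogonal sum of irreducible lowest weight
$\kk$-modules. We regard $\Lambda^pE$ as a subspace of $E^{\otimes p}$.

A box $\beta$ is a real root, so its root space is spanned by a unit
vector $e_\beta$. For a set $S$ of $p$ boxes let $e_S\in\Lambda^pE$ be the
wedge product of the $e_\beta$, $\beta\in S$, taken in any order and scaled
to norm $1$. For a diagram $\lambda$ with $p$ boxes let
$V_\lambda\subseteq\Lambda^pE$ be the $\kk$-module generated by
$e_\lambda$, and let $\Pi_\lambda$ be the orthogonal projection onto it.
These modules are irreducible and pairwise non-isomorphic
(Lemma~\ref{lem:modules}). They come from the Lie algebra homology theorem
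of Kostant \cite{Kos61} and Garland--Lepowsky \cite{GL}.

The key example is $\g=\mathfrak{sl}_{m+n}$ with $\alpha_m$ marked. Here
$E\cong\C^m\otimes\C^n$, the box $(i,j)$ is the root
$\varepsilon_{m+1-i}-\varepsilon_{m+j}$, the diagrams are the Young
diagrams inside $n^m$, and $V_\lambda$ is as in \eqref{eq:howe}.

\subsection{The main result: the enumerative version}

\begin{theorem}\label{theo:enum}
Let $\lambda$ and $\nu$ be diagrams with $p$ and $d$ boxes, where
$p\le d$. Then
\[
 \frac1{\binom dp}\sum_{S\subseteq\nu,\ |S|=p}\|\Pi_\lambda e_S\|^2
 =\frac{f^\lambda f^{\nu/\lambda}}{f^\nu}.
\]
\end{theorem}

Suppose that $\g$ is simple and finite-dimensional, and that we mark one
simple root whose coefficient in the highest root is $1$. Then all the
roots of degree $1$ form a diagram $\nu$, a minuscule poset. The $e_S$ are
an orthonormal basis of $\Lambda^pE$, so the sum above is $\Tr\Pi_\lambda$.

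\begin{corollary}\label{cor:minuscule}
For every minuscule poset $\nu$ and every diagram $\lambda\subseteq\nu$
with $p$ boxes,
\[
 \frac{\dim V_\lambda}{\dim\Lambda^pE}
 =\frac{f^\lambda f^{\nu/\lambda}}{f^\nu}.
\]
\end{corollary}

Type $A$ of this corollary is \eqref{eq:PS}. Type $D$ relates
$\Lambda^p(\Lambda^2\C^n)$ to shifted staircase tableaux. In type $E_6$,
the fourth exterior power of the half-spin module of $\mathfrak{so}_{10}$
splits as $1820=770+1050$, and the tableaux split in the same ratio,
$78=33+45$.

\subsection{The main result: the probabilistic version}
For an isomorphism class $\zeta$ of irreducible $\kk$-modules and
$p\le d$, let $Q_p(\zeta)$ be the operator on $E^{\otimes d}$ which
projects the product of the first $p$ factors onto its $\zeta$-isotypic
component. If $p\le p'$, then $Q_p(\zeta)$ acts as a $\kk$-endomorphism of
the first $p'$ factors, so it commutes with $Q_{p'}(\zeta')$. Therefore
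each unit vector $v\in E^{\otimes d}$ defines a probability measure on paths,
\begin{equation}\label{eq:walk}
 \mathbb P_v(\zeta_1,\dots,\zeta_d)
 =\|Q_1(\zeta_1)\cdots Q_d(\zeta_d)\,v\|^2 .
\end{equation}
This is Biane's quantum random walk \cite{Bia91}, with his product state
replaced by the state $v$.

\begin{theorem}\label{theo:main}
Let $\nu$ be a diagram with $d$ boxes and let $v\in V_\nu$ be any unit
vector. The path of the quantum random walk \eqref{eq:walk} is distributed
as $(V_{\lambda^1},\dots,V_{\lambda^d})$, where
$\emptyset\subset\lambda^1\subset\dots\subset\lambda^d=\nu$ is a uniformly
random standard tableau of shape $\nu$.
\end{theorem}

For $\nu=n^m$ the vector $v$ is the volume element of $\C^m\otimes\C^n$,
and the walk lives on the irreducible representations of
$\GL_m\times\GL_n$. This answers the first question.

\begin{remark}
Two special cases are within reach of older methods. For ordinary Young
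diagrams one may use Schur--Weyl duality, which turns
Theorem~\ref{theo:enum} into a form of the Stanley--F\'eray character
formula \cite{FS}. Corollary~\ref{cor:minuscule} can also be extracted
from Kostant's description of Schubert classes by invariant forms
\cite{Kos63,Bry}. Our proof rests on a different fact, which appears to be
new: decomposing $e_{\nu\setminus\beta}$ into irreducible components
amounts to running the Greene--Nijenhuis--Wilf hook walk from the box
$\beta$ (Proposition~\ref{prop:hookwalk}).
\end{remark}

\subsection{Back to Landsberg's problem}
By the number of \emph{steps} $\st(\lambda)$ of a Young diagram we mean
the number of its distinct nonzero row lengths. For $q,t,u\in(0,1)$ put
\[
 \tau(u)=\frac1\pi\arccos\frac{u+t-2tu-q}{2\sqrt{t(1-t)\,u(1-u)}},
\]
where $\arccos$ is extended by $\pi$ to the left of $-1$ and by $0$ to the
right of $1$. For $\tau\in[0,1]$ and $r\in\Z$ put
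\[
 S_\tau(r)=\frac{\sin\pi\tau r}{\pi r},\qquad
 T_\tau(r)=S_\tau(r)^2-S_\tau(r-1)S_\tau(r+1),
\]
with $S_\tau(0)=\tau$. Finally, let
\begin{align*}
 \kappa(q,t)&=\int_0^1\Big(\tau(u)-\tau(u)^2
      +\frac{\sin^2\pi\tau(u)}{\pi^2}\Big)\,du,\\
 \sigma^2(q,t)&=\int_0^1\sum_{r\in\Z}T_{\tau(u)}(r)\,T_{1-\tau(u)}(r)\,du .
\end{align*}

\begin{theorem}\label{theo:steps}
Let $m,n,p\to\infty$ so that $q:=\frac m{m+n}\to q_\infty\in(0,1)$ and
$t:=\frac p{mn}\to t_\infty\in(0,1)$. Let $\lambda$ have the distribution
\eqref{eq:PS}. Then
\[
 \frac{\st(\lambda)-(m+n)\,\kappa(q,t)}{\sqrt{m+n}}
\]
converges, in distribution and with all moments, to a centered Gaussian
variable with variance $\sigma^2(q_\infty,t_\infty)>0$.
\end{theorem}

The constant $\kappa$ is the one suggested by the known bulk limit. The
main content of the theorem is the law of the fluctuations for a
\emph{fixed} number of boxes, with an explicit centering. It gives a
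necessary and sufficient condition in the second question.

\begin{corollary}\label{cor:landsberg}
Let $m=n$ and $p=n^2/2+o(n^{3/2})$. The diagrams with fewer than $f(n)$
steps carry the fraction
\[
 \Phi\left(\frac{f(n)-\big(\frac12+\frac2{\pi^2}\big)n}
 {\sqrt{\big(\frac16-\frac3{4\pi^2}\big)n}}\right)+o(1)
\]
of the dimension of \eqref{eq:howe}, where $\Phi$ is the standard normal
distribution function. This fraction tends to zero if and only if
\[
 \frac{f(n)-\big(\frac12+\frac2{\pi^2}\big)n}{\sqrt n}\longrightarrow-\infty .
\]
\end{corollary}

\section{Proof of Theorems \ref{theo:enum} and \ref{theo:main}}

\subsection{Sketch of the proof}
We run the walk backwards. Removing the last tensor factor from $e_\nu$
leaves $e_{\nu\setminus\beta}$ for a uniformly random box $\beta$. The
Casimir operator kills these vectors, and this says exactly that the
squared norms of their components are harmonic for the hook walk. The exit
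probabilities of the hook walk then telescope along a tableau.

\subsection{Hooks}
Fix $\rho$ with $(\rho,\alpha_i)=1$ for all $i$, and let $\Delta_0^+$ be
the set of positive roots of degree $0$. If a diagram $\nu$ is the
inversion set of $w$, then $\wt\nu:=\sum_{\beta\in\nu}\beta=\rho-w\rho$.
Define a linear function on the root lattice by
\[
 h_\nu(\beta):=(\wt\nu-\rho,\beta)=-\operatorname{height}(w^{-1}\beta),
\]
and put $H_\nu:=\prod_{\beta\in\nu}h_\nu(\beta)$. We shall use repeatedly that
\begin{equation}\label{eq:sign}
 h_\nu>0\ \text{ on }\nu,\qquad
 h_\nu<0\ \text{ on }\Delta^+\setminus\nu\supseteq\Delta_0^+ .
\end{equation}
A box $\gamma\in\nu$ is a \emph{corner} if $h_\nu(\gamma)=1$, that is, if
$-w^{-1}\gamma$ is simple. Since inclusion of inversion sets is the weak
order, $\nu\setminus\gamma$ is a diagram exactly when $\gamma$ is a corner.

\begin{lemma}\label{lem:modules}
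The module $V_\lambda$ is irreducible with lowest weight $\wt\lambda$, and
it occurs once in $\Lambda^{|\lambda|}E$. Different diagrams give
non-isomorphic modules.
\end{lemma}

\begin{proof}
By \eqref{eq:sign}, among the wedge products of vectors from a weight basis
of $E$, the vector $e_\lambda$ is the only one whose weight maximizes
$h_\lambda$. So this weight has multiplicity one. The lowering operators
of $\kk$ increase $h_\lambda$, hence they kill $e_\lambda$. A lowest weight
vector of a unitary module generates an irreducible submodule. Finally,
$\rho-w\rho$ determines $w$.
\end{proof}

\begin{lemma}\label{lem:products}
If $\beta,\beta'$ are distinct boxes of a diagram $\nu$, then
$[e_\beta,e_{\beta'}]=0$ and
$\|[e_\beta^*,e_{\beta'}]\|^2=(\beta,\beta')\in\{0,1\}$.
\end{lemma}

\begin{proof}
If $\beta+\beta'$ were a root, it would lie in $\nu$ by \eqref{eq:sign},
although it has degree $2$. So the two vectors commute, and
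\[
 \|[e_\beta^*,e_{\beta'}]\|^2
 =\langle[e_\beta,[e_\beta^*,e_{\beta'}]],e_{\beta'}\rangle
 =\langle[[e_\beta,e_\beta^*],e_{\beta'}],e_{\beta'}\rangle=(\beta,\beta').
\]
Thus $c:=(\beta,\beta')$ is a nonnegative integer. Suppose $c\ge2$, and
say $h_\nu(\beta)\ge h_\nu(\beta')$. The root
$-s_\beta\beta'=c\beta-\beta'$ has degree $c-1>0$, and $h_\nu$ is positive
on it. So it lies in $\nu$, and $c=2$. The pair $(2\beta-\beta',\beta)$
satisfies the same assumptions. By iteration
$\beta+k(\beta-\beta')\in\nu$ for all $k\ge0$, which is impossible since
$\nu$ is finite.
\end{proof}

For $\beta,\beta'\in\nu$ we write $\beta\to\beta'$ if $(\beta,\beta')=1$
and the root $\beta'-\beta=s_\beta\beta'$ is positive. By \eqref{eq:sign},
$h_\nu$ strictly decreases along arrows. The \emph{hook walk} follows a
uniformly chosen outgoing arrow for as long as there is one. In a Young
diagram the arrows lead from a box to the other boxes of its hook, and we
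recover the walk of \cite{GNW}.

\subsection{The Casimir operator}
For $\alpha\in\Delta_0^+$ let $(e_{\alpha,j})_j$ be an orthonormal basis of
the root space. The Casimir operator of $\kk$, in its lowest weight form,
acts on a vector $x\in E^{\otimes p}$ of weight $\mu$ by the finite sum
\begin{equation}\label{eq:casimir}
 \Omega x=(\mu-2\rho,\mu)\,x
 +2\sum_{\alpha\in\Delta_0^+}\sum_je_{\alpha,j}\,e_{\alpha,j}^*\,x .
\end{equation}
It commutes with $\kk$ \cite[Theorem~2.6]{Kac}. The next argument goes
back to Kostant \cite{Kos65}.

\begin{lemma}\label{lem:casimir}
If $S$ is a subset of a diagram, then $\Omega e_S=0$.
\end{lemma}

\begin{proof}
The module $E$ is generated by the marked Chevalley generators. These are
lowest weight vectors and $(\alpha_i-2\rho,\alpha_i)=0$, so $\Omega=0$
on $E$. Hence $\Omega=2\sum_{a<b}\Gamma_{ab}$ on $E^{\otimes p}$, where
$\Gamma=\sum k\otimes k'$ is the sum over a pair of dual bases of $\kk$
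and $\Gamma_{ab}$ acts in the factors $a,b$. For $x,y,z,u\in E$,
invariance of the form gives
\begin{align*}
 \langle\Gamma(x\otimes y),z\otimes u\rangle
 &=\sum(k,[x,z^*])\,(k',[y,u^*])\\
 &=([x,z^*],[y,u^*])=-(z^*,[x,[y,u^*]]).
\end{align*}
If $[x,y]=0$, this is symmetric in $x,y$, so
$\Gamma(x\otimes y-y\otimes x)=0$. By Lemma~\ref{lem:products} we get
$\Gamma_{ab}e_S=0$ for all $a<b$.
\end{proof}

\subsection{Irreducible components versus the hook walk}

\begin{proposition}\label{prop:hookwalk}
The hook walk started at $\beta\in\nu$ stops at a corner, and it stops at
the corner $\gamma$ with probability
$\|\Pi_{\nu\setminus\gamma}\,e_{\nu\setminus\beta}\|^2$. In particular,
$e_{\nu\setminus\beta}\in\bigoplus_\gamma V_{\nu\setminus\gamma}$, where
$\gamma$ runs over the corners.
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto any submodule of
$\Lambda^{|\nu|-1}E$, and put $a(\beta)=\|\Pi e_{\nu\setminus\beta}\|^2$.
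The vector $\Pi e_{\nu\setminus\beta}$ is killed by $\Omega$, by
Lemma~\ref{lem:casimir}. Its weight $\mu=\rho-w\rho-\beta$ satisfies
\[
 (\mu-2\rho,\mu)=(w\rho+\beta,w\rho+\beta)-(\rho,\rho)=2-2h_\nu(\beta).
\]
Therefore \eqref{eq:casimir} gives
\[
 (h_\nu(\beta)-1)\,a(\beta)
 =\sum_{\alpha,j}\|\Pi\,e_{\alpha,j}^*\,e_{\nu\setminus\beta}\|^2 .
\]
By \eqref{eq:sign}, $e_{\alpha,j}^*$ preserves the span of the root vectors
of the boxes of $\nu$. So $e_{\alpha,j}^*e_{\nu\setminus\beta}=0$ unless
$\beta':=\beta+\alpha\in\nu$, and in that case
\[
 e_{\alpha,j}^*\,e_{\nu\setminus\beta}
 =\pm\langle[e_{\alpha,j}^*,e_{\beta'}],e_\beta\rangle\,e_{\nu\setminus\beta'}
 =\pm\langle[e_{\beta'},e_\beta^*],e_{\alpha,j}\rangle\,e_{\nu\setminus\beta'} .
\]
The squared moduli of these coefficients, summed over $j$, give
$(\beta,\beta')$ by Lemma~\ref{lem:products}. We obtain
\begin{equation}\label{eq:harmonic}
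 (h_\nu(\beta)-1)\,a(\beta)=\sum_{\beta':\ \beta\to\beta'}a(\beta').
\end{equation}

The choice $\Pi=1$ shows that exactly $h_\nu(\beta)-1$ arrows leave
$\beta$. Hence the walk stops precisely at the corners, and
\eqref{eq:harmonic} says that $a$ is harmonic for it. For
$\Pi=\Pi_{\nu\setminus\gamma}$, the function $a$ equals $1$ at $\gamma$ and
$0$ at the other corners, by Lemma~\ref{lem:modules}. So $a(\beta)$ is the
probability of stopping at $\gamma$. These probabilities add up to
$1=\|e_{\nu\setminus\beta}\|^2$, which gives the last claim.
\end{proof}

\subsection{Exit probabilities}
As a statement about hook walks, the next lemma is due to Greene, Nijenhuis
and Wilf \cite{GNW} for Young diagrams, to Sagan \cite{Sag} for shifted
diagrams, and to Nakada and Okamura \cite{NO} in general. It is an instance
of Nakada's colored hook formula \cite{Nak}; see also \cite{MNS}. We include
a short proof, which uses the intertwiners of the graded Hecke algebra
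\cite{Lus}.

\begin{lemma}\label{lem:exit}
If $\gamma$ is a corner of $\nu$ and $\lambda=\nu\setminus\gamma$, then
\[
 \sum_{\beta\in\nu}\|\Pi_\lambda e_{\nu\setminus\beta}\|^2=\frac{H_\nu}{H_\lambda}.
\]
\end{lemma}

\begin{proof}
Consider the vector space with a basis $[\beta]$ indexed by all real roots
of degree $1$. The group $W_0$ generated by the unmarked simple reflections
permutes this basis. Let $A(\beta)$ be the set of real roots
$\alpha\in\Delta_0^+$ with $(\alpha,\beta)>0$. It is finite, because
$s_\beta$ sends its elements to roots of negative degree. For a linear
function $x$ on the root lattice put
\[
 D_x[\beta]=x(\beta)[\beta]+\sum_{\alpha\in A(\beta)}(\alpha,\beta)\,[s_\alpha\beta].
\]

\emph{An intertwining relation.}
Let $\alpha_i$ be unmarked, let $x'=x\circ s_i$, and let
$G[\beta]=(\alpha_i,\beta)[\beta]$. We have
\begin{equation}\label{eq:A}
 A(s_i\beta)\setminus\{\alpha_i\}=s_i\big(A(\beta)\setminus\{\alpha_i\}\big).
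\end{equation}
Thus $s_iD_xs_i[\beta]$ and $D_{x'}[\beta]$ differ only in the terms with
$\alpha=\alpha_i$. With $c=(\alpha_i,\beta)$, these terms are
$\max(-c,0)[s_i\beta]$ and $\max(c,0)[s_i\beta]$, respectively. Hence
$D_xs_i=s_iD_{x'}-G$. Also $D_x=D_{x'}+x(\alpha_i)G$. If
$x(\alpha_i)\neq0$, it follows that
\begin{equation}\label{eq:intertwine}
 D_x\Big(s_i+\frac1{x(\alpha_i)}\Big)=\Big(s_i+\frac1{x(\alpha_i)}\Big)D_{x'}.
\end{equation}

\emph{An eigenvector.}
A nonempty set $A(\beta)$ contains a simple root, and by \eqref{eq:A} the
reflection in that root lowers $|A(\beta)|$ by one. Starting from $\gamma$
and repeating this, we write $\gamma=s_{i_1}\cdots s_{i_r}\gamma_0$, where
\[
 A(\gamma_0)=\emptyset,\qquad A(\gamma)=\{\xi_1,\dots,\xi_r\},\qquad
 \xi_k=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k},
\]
and $r=|A(\gamma)|$. The word is reduced, since all $\xi_k$ are positive.
Now take $x=-h_\nu$, which is positive on $\Delta_0^+$, and set
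\[
 y=\Big(s_{i_1}+\frac1{x(\xi_1)}\Big)\cdots
   \Big(s_{i_r}+\frac1{x(\xi_r)}\Big)[\gamma_0]=:\sum_\beta y_\beta[\beta].
\]
By \eqref{eq:intertwine} we have $D_xy=x(\gamma)y=-y$.

\emph{Its support.}
Each $\beta$ with $y_\beta\ne0$ is obtained from $\gamma_0$ by applying a
subword. Since $\gamma_0$ is antidominant for $W_0$, a step up in the
Bruhat order of $W_0$ adds to the image of $\gamma_0$ a nonnegative
multiple of a root in $\Delta_0^+$. So $\gamma-\beta$ is a nonnegative
combination of such roots. Consequently either $\beta=\gamma$, or
$h_\nu(\beta)>1$ and $\beta$ is a box of $\nu$ which is not a corner. Each
letter changes $|A(\cdot)|$ by at most one, so only the full word produces
$\gamma$. Thus $y_\gamma=1$.

\emph{Conclusion.}
Let $\beta'\in\nu$, $\alpha\in A(\beta')$ and $c=(\alpha,\beta')$. Then
$\beta=\beta'-c\alpha$ lies in $\nu$ by \eqref{eq:sign}, and
$(\beta,\beta')=2-c^2$. Lemma~\ref{lem:products} forces $c=1$, so
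$\beta\to\beta'$. Every arrow into $\beta'$ arises in this way. Therefore
$D_xy=-y$ says that $\beta\mapsto y_\beta$ satisfies \eqref{eq:harmonic}.
It agrees with $\|\Pi_\lambda e_{\nu\setminus\beta}\|^2$ at the corners,
hence everywhere. The sum of the coefficients of $y$ is
\[
 \prod_{\alpha\in A(\gamma)}\Big(1+\frac1{x(\alpha)}\Big)
 =\prod_{\beta:\ \beta\to\gamma}\frac{h_\nu(\beta)}{h_\nu(\beta)-1}.
\]
This is $H_\nu/H_\lambda$, because
$h_\lambda(\beta)=h_\nu(\beta)-(\gamma,\beta)$, no arrow leaves $\gamma$,
and $h_\nu(\gamma)=1$.
\end{proof}

\subsection{The law of the path}
We use the Laplace expansion
\begin{equation}\label{eq:laplace}
 e_\nu=\binom dp^{-1/2}\sum_{S\subseteq\nu,\ |S|=p}\pm\,e_S\otimes e_{\nu\setminus S}.
\end{equation}
By Lemma~\ref{lem:modules}, the projection onto the $V_\lambda$-isotypic
component restricts to $\Pi_\lambda$ on $\Lambda^{|\lambda|}E$.

\begin{proof}[Proof of Theorem~\ref{theo:main}]
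We show by induction on $d$ that each standard tableau has probability
$H_\nu/d!$ and that all other paths have probability $0$. The case $d=0$
is trivial.

By \eqref{eq:laplace} with $p=d-1$ and Proposition~\ref{prop:hookwalk},
the submodule $\bigoplus_\gamma V_{\nu\setminus\gamma}\otimes E$ contains
$e_\nu$, hence it contains $V_\nu$. So almost surely $\zeta_d=V_\nu$ and
$\zeta_{d-1}=V_\lambda$, where $\lambda=\nu\setminus\gamma$ for some corner
$\gamma$. Fix such a $\lambda$ and let $Q=Q_{d-1}(V_\lambda)$. The
compression of $Q$ to $V_\nu$ commutes with $\kk$, so it is a scalar.
By Lemma~\ref{lem:exit},
\[
 \|Qv\|^2=\|Qe_\nu\|^2
 =\frac1d\sum_{\beta\in\nu}\|\Pi_\lambda e_{\nu\setminus\beta}\|^2
 =\frac{H_\nu}{d\,H_\lambda}.
\]
Write $Qv=\sum_jv_j\otimes b_j$ with $v_j\in V_\lambda$ and orthonormal
$b_j\in E$. The probability of a path ending with $V_\lambda,V_\nu$ is
$\sum_j\|Q_1(\zeta_1)\cdots Q_{d-1}(\zeta_{d-1})v_j\|^2$. By induction it
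vanishes unless the path is a tableau, and then it equals
\[
 \frac{H_\lambda}{(d-1)!}\sum_j\|v_j\|^2=\frac{H_\nu}{d!}.\qedhere
\]
\end{proof}

In passing we have recovered Peterson's hook formula $f^\nu=d!/H_\nu$.

\begin{proof}[Proof of Theorem~\ref{theo:enum}]
By \eqref{eq:laplace} the left-hand side is $\|Q_p(V_\lambda)e_\nu\|^2$.
This is the probability that $\zeta_p=V_\lambda$ in the state $e_\nu$. By
Theorem~\ref{theo:main} it is the fraction of the standard tableaux of
shape $\nu$ which pass through $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{theo:steps}}

\subsection{Sketch of the proof}
We first let the number of boxes be binomial with parameter
$\sin^2\theta$. The correlation kernel of the resulting Krawtchouk ensemble
is a fixed projection rotated by an element of $\mathrm{SL}_2$. This lets
us bound all cumulants, also for complex $\theta$, and compute the mean
with an error much smaller than the fluctuations. We then fix the number of
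boxes by Fourier inversion, in the spirit of the analytic depoissonization
in \cite{BOO}.

Throughout, $N=m+n$, $M=mn$, and $\theta_0\in(0,\pi/2)$ is defined by
$\sin^2\theta_0=t$. The constants $C,c>0$ may change from line to line.
They depend only on $q_\infty$, $t_\infty$ and the order $k$ of the moment
or cumulant, and $N$ is assumed large.

\subsection{A rotated projection}
For $\theta\in\C$ and a function $F$ of Young diagrams put
\[
 \EE_\theta F=\sum_{\lambda\subseteq n^m}\dim V_\lambda\,
 (\sin^2\theta)^{|\lambda|}(\cos^2\theta)^{M-|\lambda|}F(\lambda).
\]
This is an entire function of $\theta$, and $\EE_\theta1=1$. For real
$\theta$ it is an expectation. Conditioning $\EE_{\theta_0}$ on
$|\lambda|=p$ gives the distribution \eqref{eq:PS}.

Encode $\lambda$ by the set
$X=\{\lambda_i+m-i:1\le i\le m\}\subseteq\{0,\dots,N-1\}$, and let $\eta_x$
be the indicator of $x\in X$. Then
\begin{equation}\label{eq:Y}
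 \st(\lambda)=\sum_{x=1}^{N-1}\eta_x(1-\eta_{x-1})=m-\eta_0-Y,
 \qquad Y:=\sum_{x=1}^{N-1}\eta_{x-1}\eta_x .
\end{equation}

Let $\mathfrak{sl}_2$ act irreducibly on $\C^N$, with the basis
$\delta_0,\dots,\delta_{N-1}$, by
\[
 J_+\delta_{x-1}=\sqrt{x(N-x)}\,\delta_x,\qquad J_-=J_+^{T},\qquad
 J_0\delta_x=\big(x-\tfrac{N-1}2\big)\delta_x .
\]
Let $K_0$ be the coordinate projection onto the span of
$\delta_0,\dots,\delta_{m-1}$, and put
\[
 U_\theta=e^{\theta(J_+-J_-)},\qquad K_\theta=U_\theta K_0U_\theta^{-1}.
\]
Note that $U_\theta^{-1}=U_\theta^T$, so $K_\theta$ is symmetric. The next
lemma is a form of the known determinantal structure of the Krawtchouk
ensemble \cite{Joh}.

\begin{lemma}\label{lem:det}
For all $\theta\in\C$ and all sites $x_1,\dots,x_r$, distinct or not,
\[
 \EE_\theta[\eta_{x_1}\cdots\eta_{x_r}]
 =\det\big[K_\theta(x_a,x_b)-\mathbf 1_{a>b}\mathbf 1_{x_a=x_b}\big]_{a,b=1}^r .
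\]
\end{lemma}

\begin{proof}
Let $\delta_\lambda\in\Lambda^m\C^N$ be the wedge product of the
$\delta_x$, $x\in X$, in increasing order. The vector $\delta_\emptyset$ is
a lowest weight vector with $J_0$-eigenvalue $-M/2$. So
$U_\theta\delta_\emptyset=(\cos\theta)^Me^{\tan\theta\,J_+}\delta_\emptyset$.
The operator $J_+$ adds a box $(i,j)$ with the coefficient
$\sqrt{(m+j-i)(n-j+i)}$. Hence the square of the coefficient of
$\delta_\lambda$ in $U_\theta\delta_\emptyset$ is
\[
 (\sin^2\theta)^{|\lambda|}(\cos^2\theta)^{M-|\lambda|}
 \Big(\frac{f^\lambda}{|\lambda|!}\Big)^2\prod_{(i,j)\in\lambda}(m+j-i)(n-j+i).
\]
By the hook-content formula this is the weight of $\lambda$ in
$\EE_\theta$. The coefficient is also a maximal minor of the first $m$
columns of $U_\theta$. The Cauchy--Binet formula therefore gives
$\EE_\theta\prod_x(1+z_x\eta_x)=\det(1+\operatorname{diag}(z)K_\theta)$,
which proves the claim for distinct sites.

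If $a<b$ are consecutive occurrences of one site, then row $a$ minus row
$b$ of our matrix is the $a$-th unit vector. So the index $a$ may be
deleted without changing the determinant, in agreement with
$\eta_x^2=\eta_x$.
\end{proof}

The matrix $J_+-J_-$ is skew-Hermitian of norm $N-1$. Each commutator
$[J_\pm,K_0]$ has a single nonzero entry, of modulus $\sqrt{mn}$. Writing
$\|\cdot\|_1$ for the trace norm, we thus have
\begin{equation}\label{eq:norms}
 \|U_\theta^{\pm1}\|\le e^{N|\operatorname{Im}\theta|},\qquad
 \|[J_\pm,K_0]\|_1\le N/2,\qquad [J_0,K_0]=0 .
\end{equation}
The trace norm of a matrix bounds the sum of the moduli of the entries on
any one of its diagonals.

\subsection{Cumulants}
For complex $\theta$, cumulants with respect to $\EE_\theta$ are defined by
the usual polynomials in the moments.

\begin{lemma}\label{lem:cumulants}
Let $\theta=\theta_0+z/N$ with $z\in\C$. The $k$-th cumulant of $Y$ with
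respect to $\EE_\theta$ has modulus at most $CNe^{4k|z|}$. Moreover,
\[
 |\EE_\theta Y-\EE_{\theta_0}Y|\le4|z|e^{4|z|}.
\]
\end{lemma}

\begin{proof}
We use the following case of a theorem of Mingo and Speicher \cite{MS}.
Take a directed graph on $\{1,\dots,k\}$, with loops and multiple edges
allowed, whose underlying graph is connected and has no bridge. Attach an
$L\times L$ matrix $B_e$ to each edge $e$. Then
\begin{equation}\label{eq:MS}
 \Big|\sum_{x_1,\dots,x_k=1}^L\ \prod_{e\colon i\to j}B_e(x_i,x_j)\Big|
 \le L\prod_e\|B_e\|.
\end{equation}

By Lemma~\ref{lem:det}, the joint moment of the variables
$\eta_{x_i-1}\eta_{x_i}$, $1\le i\le k$, is a determinant whose $2k$ indices
form $k$ pairs. The moments of subfamilies are the corresponding principal
minors. So the joint cumulant is the part of the determinant coming from
the permutations which connect all the pairs.

Contracting each pair to a vertex turns such a permutation into a connected
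graph with all in-degrees and out-degrees equal to $2$. This graph is
Eulerian, so it has no bridge. Each of its $2k$ edges carries an
$(N-1)\times(N-1)$ submatrix of $K_\theta$ or of $K_\theta-1$, whose norm
is at most $2e^{2|z|}$ by \eqref{eq:norms}. Now \eqref{eq:MS} gives the
first claim, with $C=(2k)!\,4^k$.

Next,
\begin{equation}\label{eq:EY}
 \EE_\theta Y=\sum_{x=1}^{N-1}
 \big(K_\theta(x-1,x-1)K_\theta(x,x)-K_\theta(x-1,x)^2\big).
\end{equation}
Since $\frac d{d\theta}K_\theta=U_\theta[J_+-J_-,K_0]U_\theta^{-1}$, we get
\[
 \Big|\frac d{d\theta}\EE_\theta Y\Big|
 \le4\|K_\theta\|\,\Big\|\frac d{d\theta}K_\theta\Big\|_1\le4Ne^{4|z|}.
\]
Integration along the segment from $\theta_0$ to $\theta$ gives the second claim.
\end{proof}

\subsection{The variance}
Parametrize the unit sphere by
\[
 \big(2\sqrt{u(1-u)}\cos\varphi,\ 2\sqrt{u(1-u)}\sin\varphi,\ 2u-1\big),
 \qquad 0\le u\le1,\quad|\varphi|\le\pi .
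\]
The normalized area is $du\,d\varphi/2\pi$. Rotate the cap $\{u<q\}$ by
the angle $2\theta$ about a horizontal axis, to obtain the cap $\{b<0\}$,
where
\[
 b(u,\varphi)=\big(u-\tfrac12\big)\cos2\theta
 -\sqrt{u(1-u)}\,\sin2\theta\cos\varphi-\big(q-\tfrac12\big).
\]
For $\theta=\theta_0$ this cap is $\{|\varphi|<\pi\tau(u)\}$, up to a null
set. In particular, $\int_0^1\tau(u)\,du=q$.

\begin{lemma}\label{lem:variance}
Let $\theta=\theta_0+z/N$ for a fixed real $z$. Then
$N^{-1}\Var_\theta Y\to\sigma^2(q_\infty,t_\infty)$, and this limit is positive.
\end{lemma}

\begin{proof}
In this proof $b$ and $\tau$ refer to the limiting parameters. We obtain
the local limit by the method of \cite{BO}. The matrix $K_\theta$ is the
projection onto the negative spectral subspace of
\[
 \frac{U_\theta J_0U_\theta^{-1}}N-\big(q-\tfrac12\big)
 =\frac{\cos2\theta}{N}J_0-\frac{\sin2\theta}{2N}(J_++J_-)-\big(q-\tfrac12\big).
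\]
Fix $u\in(0,1)$, shift the indices by $\lfloor uN\rfloor$, and extend these
matrices by zero to $\ell^2(\Z)$. They are tridiagonal and uniformly
bounded. They converge entrywise, hence strongly, to the convolution
operator with the symbol $b(u,\cdot)$. This operator has no eigenvalues, so
the spectral projections converge strongly \cite[Theorem~VIII.24]{RS}. Thus
\begin{equation}\label{eq:local}
 K_\theta(\lfloor uN\rfloor+i,\lfloor uN\rfloor+j)\longrightarrow S_{\tau(u)}(i-j).
\end{equation}
We have $\sum_{x,y}K_\theta(x,y)^2=m$ and $\sum_rS_\tau(r)^2=\tau$. So
\eqref{eq:local} and bounded convergence give, for each integer $R\ge1$,
\begin{equation}\label{eq:tail}
 \frac1N\sum_{|x-y|>R}K_\theta(x,y)^2\longrightarrow
 \int_0^1\sum_{|r|>R}S_{\tau(u)}(r)^2\,du\le\frac1R .
\end{equation}

The covariance of $\eta_{x-1}\eta_x$ and $\eta_{y-1}\eta_y$ is the
connected part of a $4\times4$ determinant, which consists of four
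$2\times2$ blocks. Each connected term has at least two factors from the
off-diagonal blocks. So for $|x-y|\ge2$,
\[
 |\Cov_\theta(\eta_{x-1}\eta_x,\eta_{y-1}\eta_y)|
 \le C\sum_{i,j\in\{0,1\}}K_\theta(x-i,y-j)^2 .
\]
By \eqref{eq:local} and \eqref{eq:tail} it follows that
$N^{-1}\Var_\theta Y\to\int_0^1\sum_r v_{\tau(u)}(r)\,du$. Here
$v_\tau(r)$ is the connected part of the determinant with both diagonal
blocks equal to $[S_\tau(i-j)]$ and with the off-diagonal blocks
\[
 \big[S_\tau(r+j-i)\big]_{i,j\in\{0,1\}},\qquad
 \big[S_\tau(r+i-j)-\mathbf 1_{r+i-j=0}\big]_{i,j\in\{0,1\}} .
\]

A term with one factor from each off-diagonal block is a multiple of
$S_\tau(r+a)\big(S_\tau(r+a')-\mathbf 1_{r+a'=0}\big)$, with $a$, $a'$ and
the coefficient independent of $r$. Its sum over $r$ is zero, because
$S_\tau$ is even and $S_\tau*S_\tau=S_\tau$. The terms with two factors from
each off-diagonal block give the product of the two block determinants.
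This product is $T_\tau(r)T_{1-\tau}(r)$, because
$\mathbf 1_{r=0}-S_\tau(r)=(-1)^rS_{1-\tau}(r)$. The limit is therefore $\sigma^2$.

For $|r|\ge2$ we have $T_{1-\tau}(r)=T_\tau(r)$. For $0<\tau<1$ the numbers
\[
 T_\tau(0)=\tau^2-\frac{\sin^2\pi\tau}{\pi^2},\qquad
 T_\tau(\pm1)=\frac{\sin\pi\tau\,(\sin\pi\tau-\pi\tau\cos\pi\tau)}{\pi^2}
\]
are positive. So the integrand of $\sigma^2$ is positive where
$0<\tau(u)<1$, and it is zero elsewhere. The rotated cap is not centered at
a pole, so $0<\tau(u)<1$ on an interval. Hence $\sigma^2>0$.
\end{proof}

\subsection{The mean}
The local limit determines the mean only up to $o(N)$, whereas we need
$o(\sqrt N)$. We gain precision by comparing matrices with functions on the
sphere, as in the theory of the fuzzy sphere \cite{Mad}.

\begin{lemma}\label{lem:mean}
We have $m-\EE_{\theta_0}Y=N\kappa(q,t)+O(N^{1/3})$.
\end{lemma}

\begin{proof}
Write $K=K_{\theta_0}$ and $L=\lfloor N^{1/3}\rfloor$.

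\emph{Step 1: reduction to sums of squares.}
The matrix $U_{\theta_0}^{-1}J_+U_{\theta_0}$ is a combination of
$J_+,J_-,J_0$ with bounded coefficients. So $\|[J_+,K]\|_1\le CN$ by
\eqref{eq:norms}. Reading off the entries $(x,x-1)$ of this commutator, we get
\[
 \sum_{x=1}^{N-1}\sqrt{x(N-x)}\;|K(x,x)-K(x-1,x-1)|\le CN .
\]
We use this for $L\le x\le N-L$, and the bound $0\le K(x,x)\le1$ for the
remaining $x$. It follows that
\[
 \sum_{x=1}^{N-1}|K(x,x)-K(x-1,x-1)|\le2L+C\sqrt{N/L}=O(N^{1/3}).
\]
By \eqref{eq:EY} and $m=N\int_0^1\tau$, it now suffices to show for
$r\in\{0,1\}$ that
\begin{equation}\label{eq:squares}
 \frac1N\sum_xK(x,x-r)^2=\int_0^1S_{\tau(u)}(r)^2\,du+O(N^{-2/3}).
\end{equation}

\emph{Step 2: spherical harmonics.}
The rotation group acts on $L^2$ of the sphere. It also acts by conjugation
on $\End\C^N$, which we equip with the squared norm $\frac1N\Tr AA^*$.
These representations are $\bigoplus_{\ell\ge0}\mathcal H_\ell$ and
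$\bigoplus_{\ell<N}\mathcal H_\ell$, where $\mathcal H_\ell$ is irreducible
of dimension $2\ell+1$. The weight $r$ part of a function is its $r$-th
Fourier mode in $\varphi$, and the weight $r$ part of a matrix is its
$r$-th diagonal. Conjugation by $U_{\theta_0}$ is a rotation by $2\theta_0$
about a horizontal axis.

The matrix $K_0$ and the function $\mathbf 1_{u<q}$ have weight $0$ and
squared norm $q$. Let $A_\ell$ and $B_\ell$, respectively, be the squared
norms of their components in $\mathcal H_\ell$, with $A_\ell=0$ for
$\ell\ge N$. Rotate a unit vector of weight $0$ in $\mathcal H_\ell$ by
$2\theta_0$, and let $d_{\ell,r}$ be the squared norm of the weight $r$
part of the result. Then
\[
 \frac1N\sum_xK(x,x-r)^2=\sum_\ell A_\ell\,d_{\ell,r},\qquad
 \int_0^1S_{\tau(u)}(r)^2\,du=\sum_\ell B_\ell\,d_{\ell,r}.
\]
We have $A_0=B_0=q^2$. For $\ell\ge1$, in terms of the Legendre polynomials,
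\begin{gather*}
 d_{\ell,0}=P_\ell(\cos2\theta_0)^2,\qquad
 d_{\ell,1}=\frac{\sin^22\theta_0\;P_\ell'(\cos2\theta_0)^2}{\ell(\ell+1)},\\
 B_\ell=\frac{\big(P_{\ell+1}(2q-1)-P_{\ell-1}(2q-1)\big)^2}{4(2\ell+1)} .
\end{gather*}
The first two formulas come from the addition theorem, and the third from
integrating $P_\ell(2u-1)$ over $[0,q]$. On compact subsets of $(-1,1)$ one
has $P_\ell=O(\ell^{-1/2})$ and $P_\ell'=O(\ell^{1/2})$
\cite[Theorem~7.32.2]{Sze}. Hence
\begin{equation}\label{eq:decay}
 d_{\ell,r}\le C/\ell,\qquad B_\ell\le C/\ell^2 .
\end{equation}

\emph{Step 3: comparison of $A_\ell$ with $B_\ell$.}
Let $1\le\ell\le L$. The vectors of weight $0$ in
$\mathcal H_0\oplus\dots\oplus\mathcal H_\ell$ are the polynomials of degree
at most $\ell$ in $J_0$, respectively in $u$. Therefore $\sum_{j>\ell}A_j$
and $\sum_{j>\ell}B_j$ are the minima, over real polynomials $P$ of degree
at most $\ell$, of
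\[
 I_N(P)=\frac1N\sum_{x=0}^{N-1}g\Big(\frac{x+1/2}N\Big)
 \quad\text{and}\quad I(P)=\int_0^1g(u)\,du,
\]
where $g=(\mathbf 1_{u<q}-P)^2$. Since $q=m/N$, the function $g$ is smooth
inside each interval $(\frac xN,\frac{x+1}N)$. Apply the midpoint rule on
these intervals, and the Markov inequality
$\|P'\|_2\le C\ell^2\|P\|_2$ in $L^2[0,1]$ \cite{HST}. This gives
\[
 |I_N(P)-I(P)|\le\frac C{N^2}\Big(\|P'\|_2^2+\sqrt{I(P)}\,\|P''\|_2\Big)
 \le\frac{C\ell^4}{N^2}\big(1+I(P)\big).
\]
As $L^4/N^2\to0$ and $\min I\le1$, the two minima differ by at most
$C\ell^4/N^2$. Consequently $|A_\ell-B_\ell|\le C\ell^4/N^2$ for
$\ell\le L$, and $\sum_{\ell>L}A_\ell\le C/L+CL^4/N^2$. Together with
\eqref{eq:decay} this yields
\[
 \sum_\ell|A_\ell-B_\ell|\,d_{\ell,r}
 \le\frac{CL^4}{N^2}+\frac CL\Big(\frac1L+\frac{L^4}{N^2}\Big)=O(N^{-2/3}),
\]
which proves \eqref{eq:squares}.
\end{proof}

\subsection{Fixing the number of boxes}

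\begin{proof}[Proof of Theorem~\ref{theo:steps}]
Let $Z=(Y-\EE_{\theta_0}Y)/\sqrt N$. By \eqref{eq:Y} and
Lemma~\ref{lem:mean}, the variable in the theorem is $-Z+O(N^{-1/6})$,
uniformly in $\lambda$. Fix $k$, and let $g_k$ be the $k$-th moment of the
centered Gaussian law with variance $\sigma^2(q_\infty,t_\infty)$. By the
method of moments, it is enough to show that
$\EE_{\theta_0}\big[Z^k\,\big|\,|\lambda|=p\big]\to g_k$.

Consider the entire functions
\[
 G_N(z)=\EE_{\theta_0+z/N}\big[Z^k-g_k\big].
\]
Moments are polynomials in cumulants, so Lemma~\ref{lem:cumulants} gives
\begin{equation}\label{eq:growth}
 |G_N(z)|\le Ce^{C|z|}\qquad(z\in\C).
\end{equation}
For real $z$, Lemmas~\ref{lem:cumulants} and~\ref{lem:variance} show that
the second cumulant of $Z$ tends to $\sigma^2$ and that all the others tend
to $0$. So $G_N\to0$ on the real line. By Vitali's theorem, $G_N\to0$
uniformly on compact subsets of $\C$.

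For $|\psi|<\pi$ put
\[
 \omega=\omega(\psi)=1-t+te^{i\psi},\qquad
 \theta(\psi)=\arctan\big(e^{i\psi/2}\tan\theta_0\big),
\]
with the principal branch. Then $\sin^2\theta(\psi)=te^{i\psi}/\omega$ and
$\cos^2\theta(\psi)=(1-t)/\omega$. Hence
$\EE_{\theta_0}[e^{i\psi|\lambda|}F]=\omega^M\,\EE_{\theta(\psi)}F$ for
every $F$. By Stirling's formula the event $|\lambda|=p$ has probability
$\binom Mpt^p(1-t)^{M-p}\ge c/N$. Fourier inversion now gives
\begin{equation}\label{eq:fourier}
 \Big|\EE_{\theta_0}\big[Z^k-g_k\,\big|\,|\lambda|=p\big]\Big|
 \le CN\int_{-\pi}^\pi|\omega|^M\,
 \big|G_N\big(N(\theta(\psi)-\theta_0)\big)\big|\,d\psi .
\end{equation}

We have $|\omega|^2=1-4t(1-t)\sin^2(\psi/2)\le e^{-c\psi^2}$. For
$|\psi|\le\pi/2$,
\[
 |\theta'(\psi)|=\frac{\sqrt{t(1-t)}}{2|\omega|}\le1,
 \quad\text{so that}\quad|\theta(\psi)-\theta_0|\le|\psi| .
\]
For all $|\psi|<\pi$ the real part of $\theta(\psi)$ lies in $(0,\pi/2)$, and
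\[
 \big|e^{\pm2i\theta(\psi)}\big|
 =\frac{\big|\sqrt{1-t}\pm i\sqrt t\,e^{i\psi/2}\big|^2}{|\omega|}\le\frac2{|\omega|}.
\]
These estimates together imply
$|\theta(\psi)-\theta_0|\le2|\psi|+\log(1/|\omega|)$ for all $|\psi|<\pi$.

Substitute $\psi=s/N$ in \eqref{eq:fourier}, which absorbs the factor $N$.
By \eqref{eq:growth} and $M\ge cN^2$, the integrand is at most
\[
 C\,|\omega|^{M-CN}e^{C|s|}\le Ce^{C|s|-cs^2}.
\]
For fixed $s$ and large $N$ the argument of $G_N$ has modulus at most
$|s|$, so the integrand tends to $0$. Dominated convergence finishes the proof.
\end{proof}

\subsection{The square}

\begin{proof}[Proof of Corollary~\ref{cor:landsberg}]
For $q=t=\frac12$ we have $\tau\equiv\frac12$, so
$\kappa=\frac14+\frac1{\pi^2}$. The number $T_{1/2}(r)$ equals
$\frac14-\frac1{\pi^2}$ for $r=0$, it equals $\frac1{\pi^2r^2}$ for odd
$r$, and it equals $\frac1{\pi^2(r^2-1)}$ for even $r\ne0$. Thus
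\[
 \sigma^2=\Big(\frac14-\frac1{\pi^2}\Big)^2
 +\frac2{\pi^4}\cdot\frac{\pi^4}{96}+\frac2{\pi^4}\cdot\frac{\pi^2-8}{16}
 =\frac1{12}-\frac3{8\pi^2}.
\]
The $L^1$ distance between the functions $\tau$ for two values of $t$ is
the area of the symmetric difference of the two caps. The integrand of
$\kappa$ is Lipschitz in $\tau$, so
\[
 \kappa\big(\tfrac12,t\big)-\kappa\big(\tfrac12,\tfrac12\big)
 =O\big(|t-\tfrac12|\big)=o(n^{-1/2}).
\]
Now apply Theorem~\ref{theo:steps} with $m+n=2n$. The limit law is
continuous, so the distribution functions converge uniformly.
\end{proof}

\section{Outlook}
We have assumed that the Cartan matrix is symmetric. This is enough to
reach all $d$-complete posets, but it leaves out modules such as
$E=S^2\C^n$. The bijective proof of \eqref{eq:PS} requested in \cite{PS} is
not addressed here. Finally, Theorem~\ref{theo:steps} is proved only for
rectangles, where the action of $\mathfrak{sl}_2$ is available.

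\begin{problem}
Is the number of steps of a level set of a uniformly random standard
tableau asymptotically Gaussian for other large Young diagrams, and for the
shifted staircase?
\end{problem}

\end{document}
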